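\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\K}{\mathtt{K}}
\newcommand{\Q}{\mathtt{Q}}
\newcommand{\vmin}{\mathtt{v}_{\mathtt{min}}}
\newcommand{\vmax}{\mathtt{v}_{\mathtt{max}}}
\newcommand{\Lp}{L^+_\infty(D\times V)}
\newcommand{\diam}{\operatorname{diam}}

\title{Linear Semigroup Asymptotics for the Neutron Transport Equation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Neutron Transport Equation (NTE) governs the mean behaviour of neutrons in a fissile medium. Horton, Kyprianou and Villemonais proved that its semigroup has a Perron--Frobenius decomposition, with bounded positive eigenfunctions and an exponentially small error, uniformly up to the boundary. We give a short, self-contained proof of their theorem under the same assumptions. By splitting off the first and last flights of a neutron path, we show that the semigroup is eventually comparable to a rank one operator built from the forward and backward exit times of the domain. The classical oscillation argument of Birkhoff and Hopf then gives the decomposition. The proof also identifies both eigenfunctions up to constant factors.
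\end{abstract}

\section{Introduction}\label{intro}

The neutron transport equation (NTE) is the balance law for neutrons that travel in straight lines through a fissile material and are deflected, absorbed or multiplied when they meet a nucleus. The configuration of a neutron is a pair $(r,\upsilon)\in D\times V$. Here $D\subset\R^3$ is non-empty, open, bounded and convex, and
$V=\{\upsilon\in\R^3:\vmin\le|\upsilon|\le\vmax\}$ with $0<\vmin<\vmax<\infty$. In backward form, the NTE reads
\begin{equation}\label{NTE}
\frac{\partial}{\partial t}\psi_t(r,\upsilon)=\upsilon\cdot\nabla\psi_t(r,\upsilon)-\sigma(r,\upsilon)\psi_t(r,\upsilon)+\int_V k(r,\upsilon,\upsilon')\psi_t(r,\upsilon')\,\dd\upsilon'.
\end{equation}
Its coefficients are assembled from non-negative measurable \emph{cross-sections}:
\begin{align*}
\sigma_{\mathtt s},\ \sigma_{\mathtt f}&:\ \text{the scattering and fission rates, functions of $(r,\upsilon)$,}\\
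\pi_{\mathtt s}&:\ \text{the probability density of the velocity $\upsilon'$ after scattering,}\\
\pi_{\mathtt f}&:\ \text{the mean density of neutrons that a fission emits with velocity $\upsilon'$,}\\
\sigma&:\ \text{the total rate $\sigma_{\mathtt s}+\sigma_{\mathtt f}$,}\\
k&:\ \text{the total yield $\sigma_{\mathtt s}\pi_{\mathtt s}+\sigma_{\mathtt f}\pi_{\mathtt f}$.}
\end{align*}
We work throughout under the following two assumptions, which carry their labels from \cite{HKV}, where $k$ is written $\alpha\pi$.

\medskip
\noindent\textbf{(H1): The functions $\sigma_{\mathtt s},\sigma_{\mathtt f},\pi_{\mathtt s},\pi_{\mathtt f}$ are bounded.}

\smallskip
\noindent\textbf{(H2)$^*$: The infimum of $k$ over $D\times V\times V$ is strictly positive.}

\medskip
\noindent We use them only through the constants
\[
a:=\inf k>0,\qquad b:=\sup k<\infty,\qquad \bar\sigma:=\sup\sigma<\infty.
\]
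The initial condition is $\psi_0=g$. Neutrons that leave $D$ are lost, so $\psi_t(r,\upsilon)=0$ when $r\in\partial D$ and $\upsilon$ points out of $D$.

The long-time behaviour of \eqref{NTE} is classically studied through compactness and spectral theory in $L_p$ spaces; see \cite{Jorgens,Vidav,MK}, and \cite{FGM} for a modern Krein--Rutman theory. A branching process treatment, centred on the monoenergetic isotropic model, is given in \cite{MWY}. Horton, Kyprianou and Villemonais \cite[Theorem 3.1]{HKV} proved that $\e^{-\lambda_*t}\psi_t$ converges exponentially fast to a multiple of a positive eigenfunction $\varphi$. Their convergence is uniform even after division by $\varphi$, which tends to zero at the outgoing boundary. That theorem underlies their study of martingales and spines for the neutron branching process; see also the monograph \cite{HK}.

Our aim is a simpler proof of that theorem. The observation behind it is that a long neutron path feels the boundary only during its first and last flights. Between its first and last collisions, it moves from any point of $D$ to any other with a density bounded above and below by positive constants. We prove this, and deduce the theorem from it, using only elementary measure theory.

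We begin with the meaning of \eqref{NTE}.

\section{The mild NTE and its collision expansion}\label{mildsec}

Let $\Lp$ be the set of bounded, non-negative measurable functions on $D\times V$. Functions are defined everywhere, and $\|\cdot\|_\infty$ is the supremum norm. We write $\langle f,g\rangle=\int_{D\times V}fg\,\dd r\,\dd\upsilon$, and $|V|$ for the volume of $V$. The forward and backward exit times are
\[
\kappa(r,\upsilon)=\inf\{t>0:r+\upsilon t\notin D\},\qquad \tilde\kappa(r,\upsilon)=\kappa(r,-\upsilon).
\]
They satisfy
\begin{equation}\label{kappa}
\frac{\operatorname{dist}(r,\partial D)}{\vmax}\le\kappa(r,\upsilon),\ \tilde\kappa(r,\upsilon)\le L:=\frac{\diam(D)}{\vmin}.
\end{equation}
Free flight, damped flight and collision are described by the operators
\begin{gather*}
\U_t[g](r,\upsilon)=g(r+\upsilon t,\upsilon)\mathbf 1_{\{t<\kappa(r,\upsilon)\}},\qquad
\U^\sigma_t[g](r,\upsilon)=\e^{-\int_0^t\sigma(r+\upsilon s,\upsilon)\dd s}\,\U_t[g](r,\upsilon),\\
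\K g(r,\upsilon)=\int_Vk(r,\upsilon,\upsilon')g(r,\upsilon')\,\dd\upsilon',
\end{gather*}
where $\sigma$ is taken to be zero outside $D\times V$. Note that $\U_t=0$ for $t\ge L$. As in \cite{HKV}, we understand \eqref{NTE} in the \emph{mild} form
\begin{equation}\label{mild}
\psi_t[g]=\U_t[g]+\int_0^t\U_s\big[(\K-\sigma)\psi_{t-s}[g]\big]\,\dd s,\qquad t\ge0.
\end{equation}
Its solution is the expectation semigroup of the neutron branching process \cite{CHHK}, although we shall not use this fact. We use instead the standard Dyson--Phillips expansion in the number of collisions, whose proof we recall. For families of operators, write $(A*B)_t=\int_0^tA_sB_{t-s}\,\dd s$.

\begin{lemma}\label{dyson}
For bounded measurable $g$, equation \eqref{mild} has a unique measurable solution that is bounded on bounded time intervals. It is given by
\begin{equation}\label{series}
\psi=\U^\sigma+\U^\sigma*\K\U^\sigma+\U^\sigma*\K\U^\sigma*\K\U^\sigma+\cdots.
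\end{equation}
Moreover, $(\psi_t,t\ge0)$ is a semigroup of positive linear operators, and $\|\psi_t[g]\|_\infty\le\e^{b|V|t}\|g\|_\infty$.
\end{lemma}

\begin{proof}
The term with $n$ collisions is positive and has norm at most $(b|V|t)^n/n!$. So the series converges, obeys the stated bound, and satisfies $\psi=\U^\sigma+\U^\sigma*\K\psi$. The fundamental theorem of calculus along a ray gives $\U*\sigma\U^\sigma=\U-\U^\sigma$. Hence
\[
\U*\sigma\psi=(\U-\U^\sigma)+(\U-\U^\sigma)*\K\psi=\U+\U*\K\psi-\psi,
\]
which is \eqref{mild}. Uniqueness follows from Gr\"onwall's Lemma. Since $\U$ is a semigroup, $t\mapsto\psi_{t+s}[g]$ solves \eqref{mild} with initial condition $\psi_s[g]$, and so equals $\psi_t[\psi_s[g]]$.
\end{proof}

\section{Perron--Frobenius asymptotics}\label{PFsec}

We write $f\asymp h$ when $ch\le f\le Ch$ everywhere, for constants $0<c<C<\infty$. Our main result is the following.

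\begin{theorem}\label{main}
Assume (H1) and (H2)$^*$. There exist $\lambda_*\in\R$ and strictly positive functions $\varphi,\tilde\varphi\in\Lp$, with $\langle\tilde\varphi,1\rangle=\langle\tilde\varphi,\varphi\rangle=1$, that have the following properties.
\begin{enumerate}
\item[(i)] For all $t\ge0$ and $g\in\Lp$,
\[
\psi_t[\varphi]=\e^{\lambda_*t}\varphi\qquad\text{and}\qquad\langle\tilde\varphi,\psi_t[g]\rangle=\e^{\lambda_*t}\langle\tilde\varphi,g\rangle.
\]
\item[(ii)] We have $\varphi\asymp\kappa$ and $\tilde\varphi\asymp\tilde\kappa$. In particular, by \eqref{kappa}, both functions are bounded away from zero on every compactly embedded subset of $D\times V$.
\item[(iii)] There exist $C,\varepsilon,t_0>0$ such that, for all $t\ge t_0$ and $g\in\Lp$,
\[
\big\|\e^{-\lambda_*t}\varphi^{-1}\psi_t[g]-\langle\tilde\varphi,g\rangle\big\|_\infty\le C\e^{-\varepsilon t}\langle\tilde\varphi,g\rangle\le C\e^{-\varepsilon t}\|g\|_\infty.
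\]
\end{enumerate}
\end{theorem}

This contains the whole of \cite[Theorem 3.1]{HKV}. The comparison with the exit times in (ii) and the relative error bound in (iii) are additions that come at no extra cost. All three parts follow from a single estimate.

\begin{theorem}\label{twosided}
Assume (H1) and (H2)$^*$. For each $t\ge4L$ there are constants $0<c_t<C_t<\infty$ such that, everywhere on $D\times V$,
\begin{equation}\label{ts}
c_t\,\langle\tilde\kappa,g\rangle\,\kappa\ \le\ \psi_t[g]\ \le\ C_t\,\langle\tilde\kappa,g\rangle\,\kappa,\qquad g\in\Lp.
\end{equation}
\end{theorem}

The proof in \cite{HKV} verifies the two conditions of Champagnat and Villemonais \cite{CV} for a killed random walk, extending the planar, constant speed example of \cite[Section 4.2]{CV}. It then invokes the general theory of \cite{CV,CVecp}. The verification involves a Jacobian estimate in polar coordinates, chains of overlapping balls, a separate analysis near $\partial D$, and a bound on the law of the seventh collision by Young's inequality. A further computation bounds $\tilde\varphi$. Here all of these estimates are replaced by Lemma \ref{key} below. Its upper bound comes from the longest flight of a path, and its lower bound from the existence of one admissible path. No general convergence theorem is invoked. The lower bound uses compactness, so our rate $\varepsilon$ is not explicit, but it depends only on $D,V,a,b$ and $\bar\sigma$.

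The passage from an estimate such as \eqref{ts} to Perron--Frobenius asymptotics is not new. It is due to Birkhoff \cite{B57,B62} and Hopf \cite{Hopf}; see also \cite{EN}. Birkhoff himself brought these ideas to reactor criticality \cite{B59}. A version for absorbed Markov processes is \cite[Theorem 2.1]{CCV}. We include an elementary form of Hopf's argument so that the proof is complete.

Product bounds obtained by separating the beginning and the end of a path are familiar from intrinsic ultracontractivity; see for example \cite{KS}. Ramil \cite{Ramil} proves an analogue of \eqref{ts} for the Langevin process on an interval, and Tough \cite[Section 9.1]{Tough} applies his theory of $L_\infty$ convergence to a planar, constant speed neutron model. Our contribution is the estimate \eqref{ts} for the NTE, which we have not found in the literature, and its short proof.

We prove Theorem \ref{twosided} in Section \ref{pfts} and Theorem \ref{main} in Section \ref{pfmain}. Section \ref{nonconvex}, which is not needed for either proof, relaxes the convexity of $D$.

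\section{Proof of Theorem \ref{twosided}}\label{pfts}

Let $\Pi g(r)=\int_Vg(r,\upsilon)\,\dd\upsilon$. We regard functions on $D$ as functions on $D\times V$ that do not depend on the velocity. On non-negative functions, $a\Pi\le\K\le b\Pi$ and $\e^{-\bar\sigma s}\U_s\le\U^\sigma_s\le\U_s$. Comparing \eqref{series} term by term gives
\begin{equation}\label{compare}
\e^{-\bar\sigma t}\Q^a_t\le\psi_t\le\Q^b_t,\qquad\text{where}\quad \Q^\theta=\U+\theta\,\U*\Pi\U+\theta^2\,\U*\Pi\U*\Pi\U+\cdots.
\end{equation}
It is therefore enough to prove \eqref{ts} with $\Q^\theta$ in place of $\psi$, for each fixed $\theta>0$.

A flight between two collisions has an explicit kernel. By convexity, $s<\kappa(r,\upsilon)$ if and only if $r+\upsilon s\in D$. For $s>0$ and a function $f$ on $D$, the substitution $z=r+\upsilon s$ gives
\begin{equation}\label{q}
\Pi\U_s[f](r)=\int_Dq_s(r,z)f(z)\,\dd z,\qquad q_s(r,z):=s^{-3}\,\mathbf 1_{\{\vmin s<|z-r|<\vmax s\}}.
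\end{equation}
We use this formula for all $r,z\in\bar D$, and set $q_s=0$ for $s\le0$. The kernel $q_s$ is symmetric, and $\int_Dq_s(r,z)\,\dd z\le|V|$. The kernel of $n\ge1$ such flights, of total duration $t$, is
\begin{equation}\label{qn}
q^{(n)}_t(r,z)=\int_{\R^{n-1}}\dd s_1\cdots\dd s_{n-1}\int_{D^{n-1}}\dd y_1\cdots\dd y_{n-1}\ \prod_{i=1}^nq_{s_i}(y_{i-1},y_i),
\end{equation}
where $y_0=r$, $y_n=z$ and $s_n=t-s_1-\dots-s_{n-1}$. In particular $q^{(1)}=q$. Put
\[
p_t(r,z)=\sum_{n\ge1}\theta^nq^{(n)}_t(r,z).
\]

\begin{lemma}\label{key}
For every compact interval $I\subset[2L,\infty)$, the function $p$ is bounded above, and bounded away from zero, on $I\times\bar D\times\bar D$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Fix positive $s_1,\dots,s_n$ with sum $t$. Some $s_j$ is at least $t/n$, so the $j$-th factor in \eqref{qn} is at most $(n/t)^3$. Replace it by this bound. Then integrate out $y_{j-1},\dots,y_1$ and $y_j,\dots,y_{n-1}$, in that order. At each of these $n-1$ steps the variable appears in a single remaining factor, whose integral is at most $|V|$. The admissible $(s_1,\dots,s_{n-1})$ form a simplex of volume $t^{n-1}/(n-1)!$, so
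\[
q^{(n)}_t(r,z)\le\frac{n^3}{t^3}\,\frac{(|V|t)^{n-1}}{(n-1)!}.
\]
After multiplication by $\theta^n$, this is summable uniformly in $t\in I$.

\smallskip
\emph{Lower bound.} The inequalities in \eqref{q} are strict. Hence the integrand in \eqref{qn}, as a function of all its variables including $(t,r,z)$, is positive on an open set, continuous there, and zero elsewhere. In particular it is lower semicontinuous. By Fatou's Lemma so is each $q^{(n)}$, and therefore so is $p$. Thus $p$ attains its minimum on the compact set $I\times\bar D\times\bar D$, and it suffices to show that $p_t(r,z)>0$ at each point of this set.

Fix a speed $w\in(\vmin,\vmax)$ and a point $o\in D\setminus\{r,z\}$. Since $wt>2\diam(D)$, the number $\ell=wt-|r-o|-|o-z|$ is positive. For a large enough integer $m$, there is $o'\in D$ with $|o'-o|=\ell/(2m)$. Consider the broken line that goes from $r$ to $o$, makes $m$ round trips between $o$ and $o'$, and then goes to $z$. It has $n=2m+2$ segments and length $wt$. Let $y_0,\dots,y_n$ be its vertices, and put $s_i=|y_i-y_{i-1}|/w$. These times sum to $t$, and every factor in \eqref{qn} is positive. The integrand is thus positive on a non-empty open subset of $\R^{n-1}\times D^{n-1}$, and $q^{(n)}_t(r,z)>0$.
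\end{proof}

Now fix $t\ge4L$ and $g\in\Lp$. No flight lasts as long as $L$, so the first two terms of $\Q^\theta_t$ vanish. In the remaining terms, let $s$ and $u$ be the durations of the first and last flights. The flights between them act on a function of position only, so \eqref{q} and Tonelli's Theorem give
\[
\Q^\theta_t[g]=\theta\int_0^L\dd s\int_0^L\dd u\ \U_s\bigg[\int_Dp_{t-s-u}(\cdot,z)\,\Pi\U_u[g](z)\,\dd z\bigg].
\]
Here $t-s-u$ lies in $[t-2L,t]\subset[2L,\infty)$. By Lemma \ref{key}, we may replace $p$ by $1$ at the cost of constants that do not depend on $g$. The integral then factorises:
\[
\Q^\theta_t[g]\asymp\bigg(\int_0^L\U_s[1]\,\dd s\bigg)\bigg(\int_0^L\langle1,\U_u[g]\rangle\,\dd u\bigg).
\]
The first factor is $\kappa$. For the second, note that $u<\kappa(r,\upsilon)$ says that the segment from $r$ to $r+\upsilon u$ lies in $D$. The translation $z=r+\upsilon u$ therefore gives $\langle1,\U_u[g]\rangle=\langle\mathbf 1_{\{u<\tilde\kappa\}},g\rangle$, so the second factor is $\langle\tilde\kappa,g\rangle$. With \eqref{compare}, this proves \eqref{ts}.\hfill$\square$

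\section{Proof of Theorem \ref{main}}\label{pfmain}

Put $T=4L$, $\delta=c_T/C_T\in(0,1)$ and $\mu[g]=\langle\tilde\kappa,g\rangle/\langle\tilde\kappa,1\rangle$. Theorem \ref{twosided} shows that $\psi_t[1]>0$ everywhere for $t\ge T$. It also shows that, for $f,h\in\Lp$ with $\mu[h]>0$,
\begin{equation}\label{ratio}
\delta\,\frac{\mu[f]}{\mu[h]}\le\frac{\psi_T[f]}{\psi_T[h]}\le\delta^{-1}\frac{\mu[f]}{\mu[h]}.
\end{equation}

\medskip
\emph{Step 1: ratios converge.} Fix $g\in\Lp$. For $t\ge T$, let $m_t$ and $M_t$ be the infimum and supremum of $\psi_t[g]/\psi_t[1]$ over $D\times V$. The functions
\[
f_1=\psi_t[g]-m_t\psi_t[1]\qquad\text{and}\qquad f_2=M_t\psi_t[1]-\psi_t[g]
\]
are non-negative. Applying $\psi_s$ to them shows that $m_t$ is non-decreasing and $M_t$ is non-increasing in $t$. Applying the lower bound in \eqref{ratio} to them, with $h=\psi_t[1]$, gives
\[
m_{t+T}-m_t\ge\delta\,\frac{\mu[f_1]}{\mu[h]}\qquad\text{and}\qquad M_t-M_{t+T}\ge\delta\,\frac{\mu[f_2]}{\mu[h]}.
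\]
Since $f_1+f_2=(M_t-m_t)h$, adding these yields $M_{t+T}-m_{t+T}\le(1-\delta)(M_t-m_t)$. So $m_t$ and $M_t$ have a common limit $\eta[g]$, and $M_t-m_t\le(1-\delta)^{t/T-2}M_T$. By \eqref{ratio} with $f=g$ and $h=1$,
\begin{equation}\label{eta}
\delta\mu[g]\le m_T\le\eta[g]\le M_T\le\delta^{-1}\mu[g].
\end{equation}
In particular $M_T\le\delta^{-2}\eta[g]$. With $\varepsilon=-T^{-1}\log(1-\delta)$ and $A=\delta^{-2}(1-\delta)^{-2}$, we conclude that
\begin{equation}\label{conv}
\big|\psi_t[g]-\eta[g]\psi_t[1]\big|\le A\e^{-\varepsilon t}\,\eta[g]\,\psi_t[1],\qquad t\ge T,\ g\in\Lp.
\end{equation}

\medskip
\emph{Step 2: the left eigenfunction.} As the limit of $\psi_t[g]/\psi_t[1]$, the functional $\eta[g]$ is additive and positively homogeneous in $g$, and $\eta[1]=1$. The upper bound in \eqref{eta} makes it countably additive and absolutely continuous. By the Radon--Nikodym Theorem, $\eta[g]=\langle\tilde\varphi,g\rangle$ for a probability density $\tilde\varphi$. By \eqref{eta}, we may choose a version with $\tilde\varphi\asymp\tilde\kappa$.

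For $s\ge0$, let $t\to\infty$ in the identity
\[
\frac{\psi_t[\psi_s[g]]}{\psi_t[1]}=\frac{\psi_{t+s}[g]}{\psi_{t+s}[1]}\cdot\frac{\psi_t[\psi_s[1]]}{\psi_t[1]}.
\]
This gives $\eta[\psi_s[g]]=\eta[g]\Lambda(s)$, where $\Lambda(s)=\eta[\psi_s[1]]$. Taking $g=\psi_u[1]$ shows that $\Lambda(s+u)=\Lambda(s)\Lambda(u)$. The function $\Lambda$ is positive on $[T,\infty)$, hence everywhere, and it is locally bounded by Lemma \ref{dyson}. Therefore $\Lambda(s)=\e^{\lambda_*s}$ for some $\lambda_*\in\R$, which is the second identity in (i).

\medskip
\emph{Step 3: the right eigenfunction.} Put $h_t=\e^{-\lambda_*t}\psi_t[1]$, so that $\eta[h_s]=1$ and $\psi_t[h_s]=\e^{\lambda_*t}h_{t+s}$. Taking $g=h_s$ in \eqref{conv} gives
\begin{equation}\label{cauchy}
|h_{t+s}-h_t|\le A\e^{-\varepsilon t}h_t,\qquad t\ge T,\ s\ge0.
\end{equation}
The case $t=T$ shows that the family $(h_t,t\ge T)$ is uniformly bounded. By \eqref{cauchy} it is then uniformly Cauchy, and converges to some $\varphi\in\Lp$. Letting $s\to\infty$ in the three relations above, we obtain
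\[
\eta[\varphi]=1,\qquad\psi_t[\varphi]=\e^{\lambda_*t}\varphi\quad(t\ge0),\qquad|\varphi-h_t|\le A\e^{-\varepsilon t}h_t\quad(t\ge T).
\]
By \eqref{eta}, $\mu[\varphi]>0$. Hence $\varphi=\e^{-\lambda_*T}\psi_T[\varphi]\asymp\kappa$ by \eqref{ts}. This completes the proof of (i) and (ii).

Finally, let $t\ge T$ be so large that $A\e^{-\varepsilon t}\le1/2$. Then $h_t\le2\varphi$, and \eqref{conv} gives
\begin{align*}
\big|\e^{-\lambda_*t}\psi_t[g]-\eta[g]\varphi\big|
&\le\big|\e^{-\lambda_*t}\psi_t[g]-\eta[g]h_t\big|+\eta[g]\,|h_t-\varphi|\\
&\le2A\e^{-\varepsilon t}\eta[g]\,h_t\le4A\e^{-\varepsilon t}\eta[g]\,\varphi.
\end{align*}
Dividing by $\varphi$ proves (iii).\hfill$\square$

\section{Non-convex domains}\label{nonconvex}

Theorem 3.1 of \cite{HKV} is stated for convex domains, but its proof is organised around two weaker geometric conditions, labelled (B1) and (B2) there. The present argument extends in the same way. Write $[r,y]$ for the segment from $r$ to $y$, and consider the following condition.

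\medskip
\noindent\textbf{(G): There are a compact set $F\subset D$ and $\gamma>0$ such that, for every $r\in D$, the set $\{y\in F:[r,y]\subset D\}$ has volume at least $\gamma$.}

\medskip
\noindent In the notation of \cite{HKV}, (B1) and (B2) imply (G) with $F$ the closure of $D_{\varepsilon/2}$. Indeed, the set in (G) contains the ball of radius $\varepsilon\vmax/2$ about $r$ when $r\in D_\varepsilon$, and it contains $r+s_\varepsilon K_r$ otherwise.

\begin{prop}
Let $D$ be a non-empty, bounded, connected open set satisfying (G). Then Theorems \ref{main} and \ref{twosided} remain true, with $4L$ replaced by a larger constant.
\end{prop}

\begin{proof}
Convexity was used only in \eqref{q} and in Lemma \ref{key}. We now define $q_s(r,z)$ for $r,z\in D$, with the extra factor $\mathbf 1_{\{[r,z]\subset D\}}$. This condition is symmetric and open, so the upper bound and the lower semicontinuity of $p$ are unaffected.

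Cover $F$ by finitely many balls in $D$, and join their centres to a fixed $o\in D$ by broken lines in $D$. Any two points of $F$ are then joined in $D$ by a broken line through $o$ whose length is at most some constant $\ell_F$. Inserting round trips at $o$ as before, we find that $p$ is bounded away from zero on $I\times F\times F$ for every compact interval $I\subset[\ell_F/\vmin,\infty)$.

If $r\ne y$ and $[r,y]\subset D$, then
\[
\int_0^Lq_s(r,y)\,\dd s=\frac{\vmax^2-\vmin^2}{2|r-y|^2}\ge\frac{\vmax^2-\vmin^2}{2\diam(D)^2}.
\]
So (G) provides $\gamma'>0$ with $\int_0^L\int_Fq_s(r,y)\,\dd y\,\dd s\ge\gamma'$ for all $r\in D$. Splitting off one more flight at each end, we obtain, for $r,z\in D$ and $t\ge\ell_F/\vmin+2L$,
\begin{align*}
p_t(r,z)&\ge\theta^2\int_{[0,L]^2}\dd s\,\dd u\int_{F^2}\dd y\,\dd y'\ q_s(r,y)\,p_{t-s-u}(y,y')\,q_u(y',z)\\
&\ge(\theta\gamma')^2\inf_{[t-2L,t]\times F\times F}p.
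\end{align*}
Thus Lemma \ref{key} holds on $I\times D\times D$ for compact intervals $I\subset[\ell_F/\vmin+2L,\infty)$. The rest of Sections \ref{pfts} and \ref{pfmain} applies with $4L$ replaced by $\ell_F/\vmin+4L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B57} G. Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85 (1957), 219--227.

\bibitem{B59} G. Birkhoff. Reactor criticality in transport theory. \emph{Proc. Nat. Acad. Sci. U.S.A.} 45 (1959), 567--569.

\bibitem{B62} G. Birkhoff. Uniformly semi-primitive multiplicative processes. \emph{Trans. Amer. Math. Soc.} 104 (1962), 37--51.

\bibitem{CCV} N. Champagnat, K. A. Coulibaly-Pasquier and D. Villemonais. Criteria for exponential convergence to quasi-stationary distributions and applications to multi-dimensional diffusions. \emph{S\'eminaire de Probabilit\'es XLIX}, Springer, 2018. arXiv:1603.07909.

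\bibitem{CV} N. Champagnat and D. Villemonais. Exponential convergence to quasi-stationary distribution and $Q$-process. \emph{Probab. Theory Related Fields} 164 (2016), 243--283.

\bibitem{CVecp} N. Champagnat and D. Villemonais. Uniform convergence to the $Q$-process. \emph{Electron. Commun. Probab.} 22 (2017).

\bibitem{CHHK} A. M. G. Cox, S. C. Harris, E. Horton and A. E. Kyprianou. Multi-species neutron transport equation. \emph{J. Stat. Phys.} 176 (2019), 425--455.

\bibitem{EN} S. P. Eveson and R. D. Nussbaum. An elementary proof of the Birkhoff--Hopf theorem. \emph{Math. Proc. Cambridge Philos. Soc.} 117 (1995), 31--55.

\bibitem{FGM} C. Fonte Sanchez, P. Gabriel and S. Mischler. On the Krein--Rutman theorem and beyond. arXiv:2305.06652.

\bibitem{Hopf} E. Hopf. An inequality for positive linear integral operators. \emph{J. Math. Mech.} 12 (1963), 683--692.

\bibitem{HK} E. Horton and A. E. Kyprianou. \emph{Stochastic Neutron Transport and Non-Local Branching Markov Processes}. Probability and Its Applications, Birkh\"auser, 2023.

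\bibitem{HKV} E. Horton, A. E. Kyprianou and D. Villemonais. Stochastic methods for the neutron transport equation I: Linear semigroup asymptotics. \emph{Ann. Appl. Probab.} 30 (2020), 2573--2612. arXiv:1810.01779.

\bibitem{Jorgens} K. J\"orgens. An asymptotic expansion in the theory of neutron transport. \emph{Comm. Pure Appl. Math.} 11 (1958), 219--242.

\bibitem{KS} P. Kim and R. Song. Intrinsic ultracontractivity for non-symmetric L\'evy processes. arXiv:math/0606678.

\bibitem{MK} M. Mokhtar-Kharroubi. \emph{Mathematical Topics in Neutron Transport Theory: New Aspects}. World Scientific, 1997.

\bibitem{MWY} T. Mori, S. Watanabe and T. Yamada. On neutron branching processes. \emph{Publ. Res. Inst. Math. Sci.} 7 (1971/72), 153--179.

\bibitem{Ramil} M. Ramil. Explicit two-sided estimates and exact boundary regularity for the kinetic Fokker--Planck equation. arXiv:2209.02378.

\bibitem{Tough} O. Tough. $L^\infty$-convergence to a quasi-stationary distribution. arXiv:2210.13581.

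\bibitem{Vidav} I. Vidav. Spectra of perturbed semigroups with applications to transport theory. \emph{J. Math. Anal. Appl.} 30 (1970), 264--279.

\end{thebibliography}

\begin{center}
\textbf{Glossary of notation}

\medskip
\begin{tabular}{lll}
\hline
Notation & Description & Introduced\\
\hline
$a$, $b$, $\bar\sigma$ & Bounds on the yield $k$ and the rate $\sigma$ & \S\ref{intro}\\
$\kappa$, $\tilde\kappa$, $L$ & Exit times and their upper bound & \eqref{kappa}\\
$\U$, $\U^\sigma$, $\K$ & Free flight, damped flight and collision operators & \S\ref{mildsec}\\
$\psi$ & Semigroup of the mild NTE & \eqref{mild}\\
$\lambda_*$, $\varphi$, $\tilde\varphi$ & Leading eigenvalue and eigenfunctions & Theorem \ref{main}\\
$\Pi$, $\Q^\theta$ & Velocity integral and comparison series & \eqref{compare}\\
$q$, $q^{(n)}$, $p$ & Kernels of one, $n$ and any number of flights & \eqref{q}, \eqref{qn}\\
$\mu$, $\eta$ & Reference measure and left eigenmeasure & \S\ref{pfmain}\\
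\hline
\end{tabular}
\end{center}

\end{document}
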